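# Dynamical Mean-Field Theory of Periodically Driven Spherical Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic field can stop the aging of a glass. For spherical models, this transition has so far been described by numerical integration and approximate estimates. We solve the long-time dynamics of the $p=2$ model for every continuous periodic field and every temperature. A periodic gap equation has exactly one solution, which decides whether the system ages, is critical, or locks exponentially to the drive. We obtain the full aging form and prove the estimated law $h_c\asymp\omega^{1/4}$. At high frequency we find $h_c\sim a_T\omega$ with $I_0(2a_T)=2/T-1$, and $h_c\sim\omega\ln\omega$ at $T=0$. A zero-mean field with two harmonics can stop aging at arbitrarily small amplitude. Finally, over finite times a fast field maps every spherical model onto an explicit undriven mixed model.

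## 1. INTRODUCTION

A glass quenched below its transition temperature does not become stationary. Its relaxation time grows with its age. External forces compete with this slowing down, and periodic ones matter in particular because they model vibration and tapping. Cugliandolo's review [1] presents the dynamical mean-field theory of these phenomena, with periodic drives in its Sec. 7.1.

The undriven spherical $p=2$ model was solved by Cugliandolo and Dean [2], with a rigorous treatment in [3]. A static field of any strength stops its aging [4].

The closest earlier work is by Berthier, Cugliandolo and Iguain [5], who applied a field $h\cos\omega t$. For $p=2$ and $T=0$ they fitted two asymptotic forms to the numerical solution, one aging and one not. They estimated the boundary by a small-frequency expansion and found $h_c\propto\omega^{1/4}$. Their evidence for $T>0$ and for $p=3$ was numerical. Related ferromagnets in oscillating fields were studied in [6–8].

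Here we prove that the two forms of behavior, with their common critical case, exhaust the possibilities for $p=2$. This holds for any waveform and temperature, with no assumption on the asymptotics. The high-frequency laws, the effect of the waveform on aging, and the mapping for $p\ge3$ are new to our knowledge.

Several ingredients are borrowed. A uniform field acts on a sphere by Möbius transformations, as is well known for coupled oscillators [9]. The decay estimate follows Nash's method [10]. Rectification of zero-mean fields is known in other spin systems [11], and fast fields were used to modify effective potentials in [7].

Section 2 defines the models and Sec. 3 develops the method. Section 4 solves the $p=2$ case, and Sec. 5 treats fast drives for all $p$. Section 6 lists what remains open.

## 2. MODELS

We consider the overdamped dynamics
$$
\dot x_i=-\frac{\partial V}{\partial x_i}-z(t)x_i+h(t)+\xi_i(t),\qquad \sum_{i=1}^N x_i^2=N, \tag{1}
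$$
started from a uniformly random configuration. The noise is white with strength $2T$. The potential is a centered Gaussian field with $[V(\vec x)V(\vec y)]=N\mathcal V(\vec x\cdot\vec y/N)$, where $\mathcal V(q)=\sum_{p\ge2} a_pq^p$ is a finite sum.

The field is continuous with period $P=2\pi/\omega$, and $H=\max|h|$. To include rotating fields, we allow $h(t)\in\mathbb R^d$ in Secs. 3 and 4. Its components then multiply $d$ fixed orthogonal patterns of norm $\sqrt N$.

> **Antisymmetric drive:** one with $h(t+P/2)=-h(t)$.

An overline denotes the average over a period. The symbols $\lesssim$ and $\asymp$ denote bounds up to positive constants.

## 3. DYNAMICAL MEAN-FIELD METHODS

### 3.1. Schwinger-Dyson equations

Take $\mathcal V(q)=q^2/2$, so that the undriven transition is at $T=1$. Write the eigenvalues of the coupling matrix as $2-\lambda$, with density $\rho(d\lambda)=\sqrt{\lambda(4-\lambda)}\,d\lambda/2\pi$ on $[0,4]$. Then
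$$
\int\frac\rho\lambda=1,\qquad \int\lambda\rho=2,\qquad \int(\lambda-2)^2\rho=1,\qquad K(t):=\int\rho\,e^{-\lambda t}\sim\frac{t^{-3/2}}{2\sqrt\pi}.
$$
Set $g(t)=\exp\int_0^t(z-2)$. For $N\to\infty$ and $t\ge s$, the response and correlation are [2, 5]
$$
R(t,s)=K(t-s)\frac{g(s)}{g(t)},
$$
$$
g(t)g(s)C(t,s)=K(t+s)+2T\int_0^sK(t+s-2u)g(u)^2du+\int\rho\;y(t,\lambda)\cdot y(s,\lambda), \tag{2}
$$
where $y(t,\lambda)=\int_0^te^{-\lambda(t-u)}h(u)g(u)\,du$. Our results for $p=2$ concern these equations.

The constraint $C(t,t)=1$ determines $g$. Picard iteration gives a unique local solution, and Equation 6 below makes it global. Note that
$$
g(t)^2\ge K(2t),\qquad C(t,0)=K(t)/g(t).
$$

### 3.2. The periodic gap equation

We look for a continuous periodic $G>0$ with $\overline{G^2}=1$, and numbers $\Lambda,Q\ge0$ with $\Lambda Q=0$, such that
$$
G^2=Q+\mathcal T_\Lambda G^2+\int\rho\,|y_G|^2. \tag{3}
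$$
Here $c_k$ are the Fourier coefficients of $hG$, and
$$
\mathcal T_\Lambda F(t)=2T\int_0^\infty K(2\tau)e^{-2\Lambda\tau}F(t-\tau)\,d\tau,\qquad 
y_G(t,\lambda)=\sum_k\frac{c_ke^{ik\omega t}}{\lambda+\Lambda+ik\omega}.
$$
The constant $Q$ is a condensate at the edge of the spectrum, and $\Lambda$ will be the relaxation rate.

Averaging Equation 3 gives
$$
1=Q+T\int\frac{\rho}{\lambda+\Lambda}+\sum_k|c_k|^2\int\frac{\rho}{(\lambda+\Lambda)^2+k^2\omega^2},\qquad \sum_k|c_k|^2\le H^2. \tag{4}
$$
Since $\int\rho/\lambda^2=\infty$, **$\Lambda=0$ forces $c_0=0$**. The part of $y_G$ with $k\ne0$ is denoted $\hat y$. By Cauchy–Schwarz it is $O(H/\omega)$, uniformly in $t$ and $\lambda$, and it is continuous in $\lambda$.

### 3.3. Two copies in the same bath

Let $E=\mathbb R\oplus\mathbb R^d\oplus L^2(\mathbb R)$. The three blocks carry the initial condition, the field and the noise. On $L^2(\rho;E)\oplus\mathbb Re_0$, let $A$ be multiplication by $\lambda$, with $Ae_0=0$.

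The quench is represented by
$$
Y(t)=\big(e^{-\lambda t},\ y(t,\lambda),\ \sqrt{2T}\,e^{-\lambda(t-u)}g(u)\mathbf 1_{0\le u\le t}\big).
$$
A solution of Equation 3 is represented by $g_*=e^{\Lambda t}G$ and $Y_*=\sqrt Q\,e_0+Y_*^\circ$, where
$$
Y_*^\circ(t)=\big(0,\ e^{\Lambda t}y_G(t,\lambda),\ \sqrt{2T}\,e^{-\lambda(t-u)}g_*(u)\mathbf 1_{u\le t}\big).
$$
In both cases $X=Y/g$ is a unit vector. For the quench, $C(t,s)=\langle X(t),X(s)\rangle$.

Let $M$ be the $\rho$-integral of the field block of $Y$, and let $m=M/g$. Then $|m|\le1$. For any two of these trajectories, differentiation gives
$$
\frac d{dt}\langle Y_1,Y_2\rangle=-2\langle Y_1,AY_2\rangle+h\cdot(g_1M_2+g_2M_1)+2Tg_1g_2. \tag{5}
$$
Taking them equal yields
$$
\dot g/g=-\langle X,AX\rangle+h\cdot m+T. \tag{6}
$$

**Lemma.** *Set $\delta=X_1-X_2$, $\mathcal E=\langle\delta,A\delta\rangle$ and $D=g_1g_2-\langle Y_1,Y_2\rangle=\frac12g_1g_2\|\delta\|^2$. Then*
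$$
\dot D=-g_1g_2\,\mathcal E,\qquad \Big|\frac d{dt}\ln\frac{g_1}{g_2}\Big|\le(4+H)\sqrt{\mathcal E}. \tag{7}
$$

*Proof.* Compute $(g_1g_2)^{\boldsymbol\cdot}$ from Equation 6 and subtract Equation 5. The field and the temperature cancel, leaving the first identity. For the second, use $|\langle\delta,A(X_1+X_2)\rangle|\le4\sqrt{\mathcal E}$ and $|m_1-m_2|^2\le\mathcal E\int\rho/\lambda=\mathcal E$. ∎

Thus $D$ is a Lyapunov function, although the field does work on the system.

### 3.4. Existence and uniqueness

**Proposition.** *Equation 3 has exactly one solution $(G,\Lambda,Q)$.*

*Existence.* Fix $\eta\in(0,1]$. Given a continuous periodic $\Gamma=G^2\ge0$ of mean one, let $\Phi$ be the sum of the last two terms of Equation 3. Choose the smallest $\Lambda\ge\eta$ for which $\overline\Phi\le1$, and put $Q=1-\overline\Phi$. The expression for $\overline\Phi$ in Equation 4 shows that $\Lambda\le1+T+H$ and that $\Lambda$ depends continuously on $\Gamma$.

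The map $\Gamma\mapsto Q+\Phi$ is continuous and has bounded image. It sends bounded sets to equi-Lipschitz sets. Schauder's theorem gives a fixed point, with $Q(\Lambda-\eta)=0$.

Differentiating the fixed-point equation gives
$$
|(G^2)^{\boldsymbol\cdot}|\le2(4+\Lambda+H+T)\,G^2.
$$
Hence $\ln G$ is Lipschitz uniformly in $\eta$, and $(G,\Lambda,Q)$ converges along a sequence $\eta\to0$.

If the limiting $\Lambda$ is positive, the limit solves Equation 3 with $Q=0$. Otherwise, write $y_G=c_0/(\lambda+\Lambda)+\hat y$. The constant $|c_0|^2\int\rho/(\lambda+\Lambda)^2$ is at most one, so $c_0\to0$. The cross term is $O(|c_0|\int\rho/\lambda)$ and vanishes. Adding a subsequential limit of that constant to $Q$ gives a solution with $\Lambda=0$.

*Uniqueness.* For two solutions, $D$ equals $e^{(\Lambda_1+\Lambda_2)t}$ times a nonnegative periodic function. It is also nonincreasing, so it is constant and $\mathcal E=0$.

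The unit vectors $X_1$ and $X_2$ therefore agree away from $e_0$. Their $e_0$ components are nonnegative, so $X_1=X_2$. Equation 6 then identifies $\Lambda$ and $G$, and hence $Q$. ∎

For an antisymmetric drive, $G(t+P/2)$ is also a solution. Thus $G$ has period $P/2$ and $c_0=0$.

## 4. DRIVEN DYNAMICS: THE SPHERICAL $p=2$ CASE

### 4.1. Dynamic phases

**Theorem 1.** *For every $T\ge0$ and every continuous periodic field, the quench falls in exactly one of three cases.*

1. ***Locked*** *($\Lambda>0$). The ratio $g/g_*$ has a positive limit and $\|X(t)-X_*(t)\|=O(e^{-\Lambda t})$. The dynamics converge to a unique state with the period of the drive, and $C(t,0)\asymp t^{-3/2}e^{-\Lambda t}$.*

2. ***Aging*** *($Q>0$). One has $g(t)\sim{\rm const}\cdot G(t)\,t^{-3/4}$. As $s\to\infty$, uniformly in $t\ge s$,*
$$
C(t,s)=C_{\rm per}(t,s)+\frac{Q}{G(t)G(s)}\left(\frac{2\sqrt{ts}}{t+s}\right)^{3/2}+o(1), \tag{8}
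$$
$$
R(t,s)\sim K(t-s)\,\frac{G(s)}{G(t)}\left(\frac ts\right)^{3/4}.
$$
*Here $C_{\rm per}(t,s)=\langle Y_*^\circ(t),Y_*^\circ(s)\rangle/G(t)G(s)$ is invariant under a common shift by $P$.*

3. ***Critical*** *($\Lambda=Q=0$). One has $t^{-3/4}\lesssim g(t)\lesssim t^2$, so $C(t,0)$ is bounded above and below by powers of $t$.*

We apply the Lemma to the quench and the periodic solution, and write $\varphi=g/g_*$. Constants may depend on the drive and on $T$.

### 4.2. The locked and critical cases

Since $D(t)\le D(0)$, we have $\|\delta\|^2\lesssim1/(gg_*)$.

If $\Lambda>0$, the bound $g^2\ge K(2t)$ makes $\|\delta\|$ integrable. Equation 7 then gives a positive limit for $\varphi$. Substituting this back gives $\|\delta\|\lesssim e^{-\Lambda t}$.

If $\Lambda=0$, Equation 7 gives $|\dot\varphi|\lesssim\sqrt\varphi$, so $\varphi\lesssim t^2$. This proves cases 1 and 3.

### 4.3. The aging case

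**Basic estimates.** The quench has no component along $e_0$, whereas $X_*$ has the component $\sqrt Q/G$. Therefore $\|\delta\|\asymp1$ and $D\asymp\varphi$. Equation 7 implies $\dot\varphi^2\lesssim-D\dot D$, so
$$
\int_s^t\dot\varphi^2\lesssim D(s)^2-D(t)^2,\qquad \varphi(t)\lesssim\varphi(s)\qquad(t\ge s). \tag{9}
$$
Because $c_0=0$, the function $y_G$ is bounded. Integration by parts gives
$$
y(t,\lambda)-\varphi(t)y_G(t,\lambda)=-e^{-\lambda t}\varphi(0)y_G(0,\lambda)-\int_0^te^{-\lambda(t-u)}\dot\varphi(u)\,y_G(u,\lambda)\,du. \tag{10}
$$
Consequently $|Y(t,\lambda)|_E\lesssim B(t)$ for every $\lambda$, where
$$
B(t)=1+\int_0^t|\dot\varphi|+\Big(\int_0^t\varphi^2\Big)^{1/2}.
$$

**The decay exponent.** Away from $e_0$, the norm of $\delta$ is at least $1-\sqrt{1-Q/G^2}$, which is bounded below.

On $\lambda<\lambda_0$, the squared norm of $X$ is $O(B^2\lambda_0^{3/2}/\varphi^2)$. That of $Y_*^\circ$ is $O(\lambda_0^{1/2})$, uniformly in time, because its noise block has squared size $O(1/\lambda)$.

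Choose $\lambda_0=c(\varphi/B)^{4/3}$ with $c$ small. A fixed amount of the norm of $\delta$ then lies above $\lambda_0$, so $\mathcal E\gtrsim\lambda_0$. Equation 7 becomes
$$
-\dot D\gtrsim D^{7/3}B^{-4/3}.
$$
Since $B$ increases, integration gives $\varphi(t)\lesssim B(t)t^{-3/4}$.

By Equation 9 and Cauchy–Schwarz,
$$
B(2t)-B(t)\lesssim\sqrt t\,\varphi(t)\lesssim B(t)\,t^{-1/4}.
$$
Iterating over dyadic times shows that $B$ is bounded. Together with $g^2\ge K(2t)$, this gives
$$
\varphi\asymp t^{-3/4},\qquad \int_0^\infty\big(|\dot\varphi|+\varphi^2\big)<\infty. \tag{11}
$$

**The scaling form.** Put $Z=Y-\varphi Y_*^\circ$. Define a vector of $E$, independent of $\lambda$, by
$$
\Xi=\Big(1,\ -\varphi(0)y_G(0,0)-\int_0^\infty\dot\varphi(u)\,y_G(u,0)\,du,\ \sqrt{2T}\,g(u)\mathbf 1_{u\ge0}\Big).
$$
We compare $Z$ with $e^{-At}\Xi$, using Equation 10 for the field block.

Times $u\le t/2$ contribute $o(t^{-3/4})$ to the difference. This follows by setting $\lambda=\ell/t$ and using dominated convergence with Equation 11. The noise term proportional to $\varphi(t)$ on that range has squared norm $O(\varphi(t)^2t^{-1/2})$, and is negligible too. So is the part of $e^{-At}\Xi$ coming from $u>t/2$.

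What remains is bounded by a constant times
$$
\int_{t/2}^t\frac{|\dot\varphi(u)|\,du}{(1+t-u)^{3/4}}+\left(\int_{t/2}^t\frac{(\varphi(u)-\varphi(t))^2\,du}{(1+t-u)^{3/2}}\right)^{1/2}.
$$
By Equations 9 and 11, lags $t-u>\tau$ contribute $O(\tau^{-1/4}t^{-3/4})$. Hence
$$
Z=e^{-At}\Xi+o(t^{-3/4}) \tag{12}
$$
along any sequence of times for which
$$
\int_{t-\tau}^t\dot\varphi^2=o(t^{-3/2})\qquad\text{for every fixed }\tau. \tag{13}
$$

The vector $e^{-At}\Xi$ concentrates at $\lambda=0$, where $Y_*^\circ$ has vanishing weight. Along such a sequence, therefore, $\langle Z,Y_*\rangle=o(t^{-3/4})$. The exact identities
$$
Q\varphi^2=\|Z\|^2+2\varphi\langle Z,Y_*\rangle,\qquad D=Q\varphi-\langle Z,Y_*\rangle
$$
then give
$$
Q\varphi^2\sim|\Xi|^2K(2t),\qquad D\sim Q\varphi. \tag{14}
$$

It remains to show that Equation 13 holds at all large times. Divide $[t,t+\sqrt t]$ into windows of length $t^{1/4}$. By Equation 9, one window has $\int\dot\varphi^2\lesssim t^{-7/4}$, so its right endpoint satisfies Equation 13.

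Such times lie within $o(t)$ on both sides of every large $t$. Since $D$ is monotone, Equation 14 extends to $D(t)\sim{\rm const}\cdot t^{-3/4}$ for all $t$. Equation 9 now gives Equation 13 for all $t$.

Equations 12 and 14 yield
$$
X(t)=\frac{Y_*^\circ(t)}{G(t)}+\frac{\sqrt Q}{G(t)}\,\frac{e^{-At}\Xi}{|\Xi|\sqrt{K(2t)}}+o(1).
$$
Taking scalar products proves Equation 8. The response follows from $g=\varphi G$. ∎

### 4.4. The critical amplitude

Let $T<1$ and consider the field $h\cos\omega t$. Let $h_c^-$ be the largest number below which all amplitudes age. Let $h_c^+$ be the smallest number above which all amplitudes lock. Define
$$
\kappa(\omega)=\int\frac{\rho}{\lambda^2+\omega^2},\qquad \kappa(\omega)\sim(2\omega)^{-1/2}\quad(\omega\to0).
$$

**Theorem 2.**

1. *Every antisymmetric drive with $H^2\kappa(\omega)<1-T$ ages. The bound is sharp: the rotating field $h(\cos\omega t,\sin\omega t)$ locks exactly when $h^2\kappa(\omega)>1-T$.*

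2. *For $\omega\le1$, one has $h_c^\pm\asymp\sqrt{1-T}\,\omega^{1/4}$, with absolute constants.*

3. *For fixed $0<T<1$ and $\omega\to\infty$,*
$$
h_c^\pm=a_T\,\omega+O(1),\qquad I_0(2a_T)=\frac2T-1,
$$
*where $I_0$ is the modified Bessel function.*

4. *For $T=0$ and $\omega\to\infty$,*
$$
h_c^\pm=\omega\left(\ln\omega+\tfrac12\ln\ln\omega+O(1)\right).
$$

The small-frequency formula of [5] reads $h_c^2\kappa=2$ at $T=0$. Extrapolated to large $\omega$, it gives $\sqrt2\,\omega$ and misses the logarithm.

#### 4.4.1. Rotating and slow fields

For an antisymmetric drive $c_0=0$, so Equation 4 gives $Q\ge1-T-H^2\kappa$. For the rotating field, $G=1$ solves Equation 3, and Equation 4 determines $Q$ or $\Lambda$. This proves item 1 and the lower bound in item 2.

For the upper bound, suppose that $\Lambda=0$. Put $L=\pi/\omega$ and shift time so that $\psi(u)=h\sin(\omega u)G(u)$ is nonnegative on $[0,L]$. For $t\in[0,L]$, antisymmetry gives
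$$
e^{\lambda t}(1+e^{-\lambda L})\,y_G(t,\lambda)=\int_0^te^{\lambda u}\psi(u)\,du-\int_t^Le^{-\lambda(L-u)}\psi(u)\,du.
$$
On $0\le\lambda\le1/L$, the right side increases in $\lambda$ with slope at least
$$
e^{-1}\int_0^L\min(u,L-u)\,\psi(u)\,du\ \ge\ \frac{2L^2}{e\pi^2}\,h\,G_{\min}.
$$
Thus $|y_G|\gtrsim hLG_{\min}$ on at least half of $[1/2L,1/L]$. It follows that
$$
\int\rho\,y_G^2\gtrsim h^2L^{1/2}G_{\min}^2\qquad\text{at every }t.
$$
Evaluate Equation 3 at a minimum of $G$, where $\mathcal T_0G^2\ge TG_{\min}^2$. This gives $1-T\gtrsim h^2\omega^{-1/2}$ and proves item 2.

#### 4.4.2. Fast fields

Set $a=h/\omega$ and $U(t)=a\sin\omega t$, and let $L=\pi/\omega$ be small. We work with the periodic solution and drop the star. Constants are independent of $a$ unless stated otherwise.

**Motion along the field.** Let $b$ be the constant function $1$ in the field block. Then $M=\langle b,Y\rangle$ and $\|Ab\|=\sqrt5$, so
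$$
|\dot g-\dot UM|\le4g,\qquad|\dot M-\dot Ug|\le\sqrt5\,g,\qquad|\dot m-\dot U(1-m^2)|\le7.
$$
On $[-L/2,L/2]$ we have $\dot U\ge0$, hence $\dot m\ge-7$. Since $m(t+L)=-m(t)$, the function $m$ has a zero $t_0$ in that interval. These two facts give $m\ge-7L$ on $I=[t_0,t_0+L]$.

Rescale $Y$ so that $g(t_0)=1$. On $I$, the function $g_+=g+M$ satisfies $g_+\ge g/2$ and $(\ln g_+)^{\boldsymbol\cdot}=\dot U+O(1)$. At the right endpoint it equals $e^{\Lambda L}$. Therefore
$$
\Lambda L=-2U(t_0)+O(L),\qquad g_+(t)=e^{U(t)+\Lambda L/2+O(L)}\quad(t\in I). \tag{15}
$$

**Transverse motion.** Define
$$
W^2=g^2-M^2,\qquad S=\frac1L\int_Ig^2,\qquad\Theta=\int_I|M|.
$$
The field cancels in $(W^2)^{\boldsymbol\cdot}$, which is $O(g^2)$. Thus, on $I$,
$$
W^2=1+O(LS),\qquad g=\tfrac12\big(g_++W^2/g_+\big). \tag{16}
$$
Also $W^2=Q+\mathcal N+\|y_\perp\|^2$. Here $\mathcal N$ is the squared norm of the noise block, and $y_\perp$ is the part of the field block orthogonal to $b$. At $t_1=t_0+L$,
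$$
e^{2\Lambda L}=Q+\mathcal N(t_1)+\|y_\perp(t_1)\|^2. \tag{17}
$$

Summing the noise over earlier half-periods gives
$$
\mathcal N(t_1)\le 2TSL\int\frac{\rho}{1-e^{-2\lambda L}}=TS\,(1+O(L)). \tag{18}
$$
If $\Lambda=0$, the same sum gives $\mathcal N(t_1)=TS(1+O(L))$.

Let $A_\perp$ be the compression of $A$ to $b^\perp$, and let $b_2=(2-A)b$, a unit vector. Then $\dot y_\perp=-A_\perp y_\perp+Mb_2$. Antisymmetry yields
$$
y_\perp(t_1)=\big(1+e^{-(A_\perp+\Lambda)L}\big)^{-1}\int_Ie^{-A_\perp(t_1-u)}M(u)\,b_2\,du. \tag{19}
$$
In particular $\|y_\perp(t_1)\|\le\Theta$. If $\Lambda=0$, then $y_\perp(t_1)=\frac12b_2\int_IM+O(L\Theta)$.

**Positive temperature.** Suppose first that $\Lambda=0$. Equations 17 and 18 give $TS\le1+O(L)$. Equations 15 and 16 then give $g=(1+O(L/T))\cosh U$. Hence
$$
T\,\overline{\cosh^2U}\le1+O(L/T).
$$

Suppose instead that $Q=0$ and $a\le a_T$. Equation 15 gives $S\lesssim e^{\Lambda L}$, with constants now depending on $T$. Equation 16 at $t_1$ then gives $\Lambda L=O(L)$. Thus $g=(1+O(L))\cosh U$ and $\Theta=O(L)$. Equations 17–19 imply
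$$
T\,\overline{\cosh^2U}\ge1-O(L).
$$
Since $\overline{\cosh^2U}=\frac12(1+I_0(2a))$, item 3 follows.

**Zero temperature.** Let $\mathcal J=\int_0^Le^{|U|}dt$. If $Q=0$, then
$$
e^{\Lambda L}\le\Theta\le2\int_Ig_+\le2e^{\Lambda L/2+O(L)}\mathcal J,
$$
so $\mathcal J\ge1/3$.

If $\Lambda=0$, Equations 17 and 19 give $\int_IM\le2+O(L\Theta)$. The equation for $y_\perp$ gives $W\le1+\Theta$, and therefore $\int_Ig\le\Theta+L(1+\Theta)$. Since $m\ge-7L$, we also have $\Theta\le\int_IM+14L\int_Ig$. Together these imply $\Theta\le3$ and $\int_Ig_+\le7$.

By Equation 15, $U(t_0)=O(L)$. As $U$ first increases and then decreases on $I$, it satisfies $|U|\le U+O(L)$ there. Hence $\mathcal J\le8$.

The system therefore ages when $\mathcal J<1/3$ and locks when $\mathcal J>8$. The integral $\mathcal J$ increases with $a$, and $\mathcal J\asymp e^a/(\omega\sqrt a)$ for $a\ge1$. This proves item 4. ∎

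### 4.5. Harmonic mixing

A vanishing mean field is not enough to protect aging. The relevant mean is $c_0=\overline{hG}$.

**Theorem 3.** *Fix $\omega$ and let $h(t)=\epsilon f(t)$, with $f=\cos\omega t+\cos2\omega t$. At $T=0$, and at all but finitely many $T<1$, the system locks for every sufficiently small $\epsilon\neq0$. Its relaxation rate is*
$$
\Lambda\sim\frac{\beta(T)^4}{4(1-T)^2}\,\epsilon^{12},
$$
*where $\beta(T)\ne0$ is defined in Equation 20.*

*Proof.* Equation 4 gives $\Lambda=O(\epsilon)$. Equation 3 has the form
$$
(1-\mathcal T_\Lambda)G^2={\rm const}+2c_0\int\frac{\rho\,\hat y}{\lambda+\Lambda}+\int\rho\,\hat y^2,
$$
and $\mathcal T_\Lambda$ has norm at most $T<1$ on bounded functions. Since $c_0$ and $\hat y$ are $O(\epsilon)$, we obtain $G=1+O(\epsilon^2)$. Hence $c_0=O(\epsilon^3)$, and the middle term is $O(\epsilon^4)$.

Let $y_1=\sum_{k\ne0}f_ke^{ik\omega t}/(\lambda+ik\omega)$, where $f_k$ are the Fourier coefficients of $f$. Expanding to the next order gives
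$$
c_0=\beta\epsilon^3+o(\epsilon^3),\qquad \beta(T)=\tfrac12\,\overline{f\,(1-\mathcal T_0)^{-1}\!\int\rho\,y_1^2}. \tag{20}
$$
Only finitely many harmonics occur, so $\beta$ is a rational function of $T$. Summing the triples $(1,1,-2)$, their permutations and their opposites gives
$$
\beta(0)=\frac38\int\rho\;{\rm Re}\,\frac{\lambda}{\lambda^3+3\lambda\omega^2+2i\omega^3}>0.
$$
Thus $\beta$ has finitely many zeros. Away from them $c_0\ne0$, which forces $\Lambda>0$ and $Q=0$.

Finally, $\int\rho/(\lambda+\Lambda)^2\sim1/(2\sqrt\Lambda)$. Equation 4 therefore gives $c_0^2/(2\sqrt\Lambda)\to1-T$. ∎

## 5. FAST DRIVES: THE $p\ge3$ AND MIXED CASES

We return to Equation 1 at finite $N$, with arbitrary $\mathcal V$ and $T\ge0$. The field is $a\omega\cos\omega t$, with $a$ fixed. Keep $U=a\sin\omega t$, and define
$$
\gamma=\overline{\cosh^2U},\qquad \{F\}=\gamma^{-1}\,\overline{F(U)\cosh^2U},\qquad w_{pk}(u)=\tanh^{p-k}u\ {\rm sech}^ku.
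$$
Write $\sigma=\vec x/\sqrt N$, and let $b$ now denote $(1,\dots,1)/\sqrt N$.

**Theorem 4.** *There is an undriven Langevin process $\bar n$ on the unit sphere of $b^\perp$, started uniformly, at temperature $T$ and with covariance function*
$$
\mathcal V_{\rm eff}(q)=\sum_p a_p\sum_{\substack{1\le k\le p\\ p-k\ {\rm even}}}\binom pk\{w_{pk}\}^2\,q^k, \tag{21}
$$
*which can be coupled to the driven process so that, for every fixed $t_{\max}$,*
$$
\sup_{t\le t_{\max}}\big|\sigma(t)-b\tanh U(t)-\bar n(\gamma t)\,{\rm sech}\,U(t)\big|\longrightarrow0
$$
*in probability, as first $N\to\infty$ and then $\omega\to\infty$.*

*Proof.* Write $\sigma=b\tanh u+n\,{\rm sech}\,u$, with $n\perp b$ a unit vector. The binomial expansion of the covariance gives
$$
V/N=\sum_{p,k}w_{pk}(u)\,v_{pk}(n).
$$
The fields $v_{pk}$ are independent, with covariances $N^{-1}a_p\binom pk(n\cdot n')^k$. With probability tending to one, their values, gradients and Hessian operator norms are bounded on the unit sphere by a constant independent of $N$ [12, Appendix C].

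In these coordinates the metric is ${\rm sech}^2u\,(du^2+dn^2)$, and the field contributes exactly $\dot U$ to $\dot u$. Set $\nu=u-U$ and change time to $\theta=\int\cosh^2u\,dt$. With $\Pi_n$ the tangent projector and $\mathsf B,\mathsf W$ independent Brownian motions, the Itô equations are
$$
d\nu=-\Big(\sum w_{pk}'(u)v_{pk}(n)+\tfrac{N-3}NT\tanh u\Big)d\theta+\sqrt{2T/N}\,d\mathsf B,
$$
$$
dn=-\Big(\sum w_{pk}(u)\nabla v_{pk}(n)+\tfrac{N-2}NTn\Big)d\theta+\sqrt{2T/N}\,\Pi_n\,d\mathsf W.
$$
Define $\bar n$ by the second equation with $w_{pk}(u)$ replaced by $\{w_{pk}\}$, using the same noise and initial point. By parity, $\{w_{pk}\}=0$ when $p-k$ is odd. The potential of $\bar n$ therefore has the covariance in Equation 21, up to an irrelevant constant.

The averaged drift of $\nu$ along $\bar n$ is negligible. Indeed, $\{\tanh\}=0$, and $\{w'_{pk}\}=0$ when $p-k$ is even. When $p-k$ is odd, $v_{pk}$ is independent of $\bar n$, so $v_{pk}(\bar n)$ has variance $O(1/N)$.

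Stop the process when $|\nu|=1$. Let $F$ be smooth, and let $\Psi$ be a bounded process with modulus of continuity $\varpi$. Cutting the integral into periods of the drive gives
$$
\Big|\int_0^\theta\big(F(u)-\{F\}\big)\Psi\,d\theta'\Big|\lesssim\int_0^\theta|\nu|\,d\theta'+\varpi\big(O(1/\omega)\big)+\frac1\omega. \tag{22}
$$
We apply this to $\Psi=v_{pk}(\bar n)$, $\nabla v_{pk}(\bar n)$ and $1$. Their moduli of continuity are $O(\sqrt r)$ at lag $r$ as $N\to\infty$, because $\bar n$ has bounded drift and normalized Brownian increments.

The martingale in $n-\bar n$ is $O(N^{-1/2})$, since $\Pi_n-\Pi_{\bar n}$ has rank at most two. The martingale in $\nu$ and the initial value $\nu(0)$ have the same order. Thus
$$
|\nu|+|n-\bar n|\lesssim\int_0^\theta\big(|\nu|+|n-\bar n|\big)\,d\theta'+o(1).
$$
Gronwall's inequality makes both terms $o(1)$ on bounded intervals and removes the stopping. Finally $\theta(t)=\gamma t+o(1)$, which completes the proof. ∎

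For pure models, Equation 21 gives the following.

1. For $p=2$, the couplings are divided by $\gamma$. The effective transition is at $T\gamma=1$, in agreement with Theorem 2.

2. For $p=3$, a random field is generated:
$$
\mathcal V_{\rm eff}\propto\big(\overline{{\rm sech}\,U}\big)^2q^3+3\big(\overline{\sinh U\tanh U}\big)^2q.
$$

3. For $p=4$, a mixed $2+4$ model is generated:
$$
\mathcal V_{\rm eff}\propto\big(\overline{{\rm sech}^2U}\big)^2q^4+6\big(\overline{\tanh^2U}\big)^2q^2.
$$

A spherical landscape in a field has just two stationary points when $\mathcal V'(1)>\mathcal V''(1)$, with the field included in $\mathcal V$. Their mean number is exponential when the inequality is reversed [13]. For $p=3$, the effective landscape therefore becomes trivial when $I_0(a)>2\,\overline{{\rm sech}\,U}$. For even $p$, no linear term is generated and this never happens.

## 6. CONCLUSIONS

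For the spherical $p=2$ model, one periodic equation determines the long-time fate of the quench under any periodic field. The method rests on a Lyapunov function for two copies, from which both the field and the temperature drop out. It yields the aging form, the critical amplitude at low and high frequency, and the dependence on the waveform. For general mixtures, a fast field changes the covariance of the landscape itself.

Two questions remain open. For a sinusoidal field, we have not proved that $h_c^-=h_c^+$ at every frequency. The two amplitudes have the same order at low frequency and the same asymptotics at high frequency. For $p\ge3$, Theorem 4 takes $\omega\to\infty$ before the long-time limit. It suggests that the transitions of the effective model give the critical amplitude, but we have justified that exchange of limits only for $p=2$.

## LITERATURE CITED

1. Cugliandolo LF. 2023. *Recent applications of dynamical mean-field methods.* arXiv:2305.01229
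2. Cugliandolo LF, Dean DS. 1995. *J. Phys. A* 28:4213
3. Ben Arous G, Dembo A, Guionnet A. 2001. *Probab. Theory Relat. Fields* 120:1
4. Cugliandolo LF, Dean DS. 1995. *J. Phys. A* 28:L453
5. Berthier L, Cugliandolo LF, Iguain JL. 2001. *Phys. Rev. E* 63:051302; arXiv:cond-mat/0010266
6. Dhar D, Thomas PB. 1992. *J. Phys. A* 25:4967
7. Junier I, Kurchan J. 2002. *Tailoring symmetry groups using external alternate fields.* arXiv:cond-mat/0209231
8. Paessens M, Henkel M. 2003. *The kinetic spherical model in a magnetic field.* arXiv:cond-mat/0306171
9. Lipton M, Mirollo R, Strogatz SH. 2021. *Chaos* 31:093113; arXiv:1907.07150
10. Nash J. 1958. *Am. J. Math.* 80:931
11. Flach S, Ovchinnikov AA. 2000. *Static magnetization induced by time-periodic fields with zero mean.* arXiv:cond-mat/0002463
12. Ben Arous G, Subag E, Zeitouni O. 2020. *Commun. Pure Appl. Math.* 73:1732
13. Belius D, Černý J, Nakajima S, Schmidt MA. 2022. *J. Stat. Phys.* 186:12
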